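\documentclass[10pt]{amsart}
\usepackage[margin=1in,letterpaper,portrait]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cDes}{\operatorname{cDes}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SYT}{\operatorname{SYT}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cs}{\tilde{s}}
\newcommand{\hF}{\widehat{F}}
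\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{A short proof of cyclic positivity for skew Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin, Gessel, Reiner and Roichman showed that a skew Schur function whose shape is not a connected ribbon is a nonnegative integer combination of normalized fundamental cyclic quasi-symmetric functions. Their proof needs cyclic descents for standard Young tableaux, whose existence had been derived either from the nonnegativity of Gromov--Witten invariants or from a long combinatorial construction. We give a short proof by linear algebra in a tensor power. It shows that the affine ribbon Schur function of a set, minus that of an interval of the same size, is the character of an explicit module. The existence of cyclic descents follows as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

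The expansion of a skew Schur function in fundamental quasi-symmetric functions has nonnegative coefficients, which count standard Young tableaux (SYT) by descent set~\cite{Gessel}. Adin, Gessel, Reiner and Roichman~\cite{AGRR} found a cyclic version of this fact. It involves the \emph{normalized fundamental cyclic quasi-symmetric functions} $\hF^{\cyc}_{n,[J]}$, indexed by the classes $[J]$ of subsets $J \subseteq [n] := \{1,\ldots,n\}$ under rotation modulo $n$; see Definition~\ref{def:F}. A \emph{connected ribbon} is a connected skew shape with no $2 \times 2$ square.

\begin{theorem}[{\cite[Theorem 1.2]{AGRR}}]\label{thm:main}
Let $\lambda/\mu$ be a skew shape with $n \ge 2$ cells, other than a connected ribbon. In the unique expansion
\[
s_{\lambda/\mu} = \sum_{[J]\,:\,J \ne \varnothing} c(J)\, \hF^{\cyc}_{n,[J]},
\]
every $c(J)$ is a nonnegative integer, and $c([n]) = 0$.
\end{theorem}

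The proof in~\cite{AGRR} identifies $c(J)$ as the number of SYT with cyclic descent set $J$. All of the difficulty is then in showing that cyclic descent sets exist, and we know of two earlier proofs of this. Adin, Reiner and Roichman~\cite{ARR} pass through cylindric and toric Schur functions to a theorem of Postnikov~\cite{Postnikov}, which exhibits the relevant numbers as Gromov--Witten invariants. Huang~\cite{Huang} gives an explicit construction, combining promotion with two new operators on tableaux, and verifies it by a detailed case analysis. The nonnegativity of the Gromov--Witten invariants also has an algebraic proof, due to Pawlowski~\cite{Pawlowski}, through affine Stanley symmetric functions and filtrations of generalized Schur modules. Dobner's recent short proof of cylindric Schur positivity~\cite{Dobner} takes the nonnegativity of fusion coefficients as an input.

\medskip

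The proof given here needs none of these results. It is a formal matter that $c(J) = \langle s_{\lambda/\mu}, \cs_J \rangle$, where $\cs_J$ is the \emph{affine ribbon Schur function} of~\cite{ARR}. These functions are not Schur-positive in general. We show, however, that the interval $[t]$ is the worst case among sets of size $t$.

\begin{theorem}\label{thm:compare}
If $J \subseteq [n]$ has size $t$, where $1 \le t \le n-1$, then $\cs_J - \cs_{[t]}$ is Schur-positive.
\end{theorem}

See Theorem~\ref{thm:character} below for a more precise statement. The idea is to attach to each $J$ two modules $X_J$ and $Y_J$, both natural candidates for having the character $\cs_J$. Cutting the cycle $\ZZ/n\ZZ$ at a point $b \notin J$ produces an ordinary ribbon module, with submodule $Y_J$ and quotient $X_{J \cup \{b\}}$. Since the cut can be made anywhere, the error $\cs_J - \ch Y_J$ depends only on $|J|$. For an interval the module $Y_J$ is zero, and this determines the error.

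Theorem~\ref{thm:main} is thereby reduced to intervals, where it follows from Pieri's rule. The existence of cyclic descents, and the interpretation of $c(J)$ in terms of them, are then recovered in Corollary~\ref{cor:cDes}.

\medskip

Section~\ref{sec:functions} reproves the formal identities that we need from~\cite{ARR, AGRR}. The new argument is in Section~\ref{sec:modules}, and Section~\ref{sec:expansion} completes the proof. Section~\ref{sec:final} compares the method with related work.

\section{Cyclic quasi-symmetric functions and affine ribbons}\label{sec:functions}

Fix $n \ge 2$, identify $[n]$ with $\ZZ/n\ZZ$, and put $[0] := \varnothing$ and $\PP := \{1,2,\ldots\}$. For a word $w \in \PP^n$ write $\xx^w := x_{w_1} \cdots x_{w_n}$ and $\Des(w) := \{ i \in [n-1] : w_i > w_{i+1} \}$.

The proof of Theorem~\ref{thm:main} assumes only the following textbook facts; see \cite[Chapter 7 and its Appendix 2]{EC2}. Here $\langle \cdot,\cdot \rangle$ is the usual inner product on symmetric functions.
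\begin{itemize}
\item[(F1)] The coefficient of $x_1^{\alpha_1} x_2^{\alpha_2} \cdots$ in a symmetric function $f$ is $\langle f, h_{\alpha_1} h_{\alpha_2} \cdots \rangle$.
\item[(F2)] (Pieri's rule) If $\lambda/\mu$ has $n$ cells, then $\langle s_{\lambda/\mu}, e_k h_{n-k} \rangle$ counts the partitions $\nu$ for which $\nu/\mu$ is a vertical strip of size $k$ and $\lambda/\nu$ is a horizontal strip.
\item[(F3)] Skew Schur functions are Schur-positive, that is, nonnegative integer combinations of Schur functions. So is the character of any subquotient of the $\GL_n(\CC)$-module $(\CC^n)^{\otimes n}$.
\end{itemize}
In (F3), and throughout, a symmetric function of degree $n$ is identified with its restriction to $x_1,\ldots,x_n$, which determines it.

\subsection{Affine ribbon Schur functions}

\begin{definition}[\cite{ARR}]
For a nonempty set $I = \{i_1 < \cdots < i_t\} \subseteq [n]$ let
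\[
H_I := h_{i_2 - i_1} \cdots h_{i_t - i_{t-1}} h_{i_1 + n - i_t},
\]
and let $H_\varnothing := 0$. The \emph{affine ribbon Schur function} of $J \subseteq [n]$ is
\[
\cs_J := \sum_{I \subseteq J} (-1)^{|J \setminus I|} H_I .
\]
\end{definition}

Thus $\cs_\varnothing = 0$ and $\cs_{J+1} = \cs_J$. By inclusion-exclusion,
\begin{equation}\label{eq:H}
H_I = \sum_{J \subseteq I} \cs_J \qquad (\forall I \subseteq [n]).
\end{equation}
For $J \subseteq [n-1]$, the ordinary ribbon Schur function $r_J$ is the sum of $\xx^w$ over all $w \in \PP^n$ with $\Des(w) = J$.

\begin{lemma}\label{lem:ribbon}
{\rm (From affine to ordinary ribbons)}
For every $J \subseteq [n-1]$,
\[
\cs_J + \cs_{J \cup \{n\}} = r_J .
\]
\end{lemma}

\begin{proof}
For each $I \subseteq [n-1]$, summing either side over all $J \subseteq I$ gives $H_{I \cup \{n\}}$. On the left this is~\eqref{eq:H}. On the right it holds because a word with $\Des(w) \subseteq I$ is a concatenation of weakly increasing words, whose lengths are the cyclic gaps of $I \cup \{n\}$. Now use inclusion-exclusion.
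\end{proof}

\subsection{Fundamental cyclic quasi-symmetric functions}

\begin{definition}[\cite{AGRR}]\label{def:F}
For $J \subseteq [n]$ let $F^{\cyc}_{n,J}$ be the sum of $\xx^w$ over all pairs $(w,k) \in \PP^n \times [n]$ such that, with indices taken modulo $n$,
\[
w_{k+1} \le w_{k+2} \le \cdots \le w_{k+n}
\qquad \text{and} \qquad
w_j < w_{j+1} \quad (\forall j \in J \setminus \{k\}).
\]
This series depends only on the class $[J]$. Its normalization is $\hF^{\cyc}_{n,[J]} := F^{\cyc}_{n,J}/d_J$, where $d_J := \#\{k \in [n] : J + k = J\}$.
\end{definition}

\begin{lemma}\label{lem:expand}
{\rm (Expansion of a symmetric function)}
The series $\hF^{\cyc}_{n,[J]}$ with $J \ne \varnothing$ are linearly independent, and every homogeneous symmetric function $f$ of degree $n$ satisfies
\[
f = \sum_{[J]\,:\,J \ne \varnothing} \langle f, \cs_J \rangle\, \hF^{\cyc}_{n,[J]} .
\]
\end{lemma}

\begin{proof}
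Write a monomial of degree $n$ as $\xx^u$ with $u$ weakly increasing, and let $I := \{i \in [n-1] : u_i < u_{i+1}\} \cup \{n\}$. A pair $(w,k)$ contributing $\xx^u$ to $F^{\cyc}_{n,J}$ has $w_{k+i} = u_i$ for all $i \in [n]$, and its strict inequalities say that $J \subseteq I + k$. Hence the coefficient of $\xx^u$ is
\[
[\xx^u]\, F^{\cyc}_{n,J} = \#\{k \in [n] : J \subseteq I + k\}.
\]
For $|J| \ge |I|$ this number is nonzero exactly when $[J] = [I]$. Every nonempty class contains such a set $I$, so linear independence follows by triangularity. Next, by~\eqref{eq:H} and (F1),
\[
[\xx^u] \sum_{J \subseteq [n]} \langle f, \cs_J \rangle F^{\cyc}_{n,J}
= \sum_{k \in [n]} \sum_{J \subseteq I + k} \langle f, \cs_J \rangle
= n \langle f, H_I \rangle
= n\, [\xx^u] f .
\]
Divide by $n$, and note that the class $[J]$ has $n/d_J$ elements.
\end{proof}

\section{Two modules for a cyclic ribbon}\label{sec:modules}

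Let $W := (\CC^n)^{\otimes n}$, with its standard basis of tensors $\varepsilon_w$ indexed by words $w \in [n]^n$. For $i \in [n]$, let $\sigma_i$ be the operator exchanging the tensor factors in positions $i$ and $i+1$; in particular, $\sigma_n$ exchanges the last factor with the first. Its fixed space
\[
U_i := \{ v \in W : \sigma_i v = v \}
\]
is a $\GL_n(\CC)$-submodule of $W$.

\begin{definition}
For $J \subseteq [n]$ let
\[
A_J := \bigcap_{i \in [n] \setminus J} U_i
\qquad \text{and} \qquad
B_J := \sum_{j \in J} U_j ,
\]
where $A_{[n]} = W$ and $B_\varnothing = 0$. Define the $\GL_n(\CC)$-modules
\[
X_J := A_J \Big/ \sum_{j \in J} A_{J \setminus \{j\}}
\qquad \text{and} \qquad
Y_J := A_J \big/ (A_J \cap B_J).
\]
\end{definition}

Rotating the tensor factors is a module automorphism of $W$ that carries each $U_i$ to $U_{i+1}$. Therefore $X_{J+1} \cong X_J$ and $Y_{J+1} \cong Y_J$.

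\subsection{Cutting the cycle}

Once $U_n$ is left out, the remaining subspaces are coordinate subspaces for a single basis.

\begin{lemma}\label{lem:basis}
{\rm (A common basis)}
$W$ has a basis $\{v_w : w \in [n]^n\}$, with $v_w$ a weight vector of weight $\xx^w$, such that
\[
U_i = \spn \{ v_w : i \notin \Des(w) \} \qquad (\forall i \in [n-1]).
\]
\end{lemma}

\begin{proof}
Let $v_w$ be the sum of $\varepsilon_u$ over all distinct words $u$ obtained from $w$ by rearranging the letters within each maximal weakly increasing run. Among these words, $w$ is lexicographically first, so the $v_w$ form a basis. If $w_i \le w_{i+1}$ then positions $i$ and $i+1$ lie in the same run, so $v_w \in U_i$. The number of words with $w_i \le w_{i+1}$ is the number of orbits of $\sigma_i$ on the standard basis, which is $\dim U_i$.
\end{proof}

\begin{lemma}\label{lem:cut}
{\rm (Cutting)}
For every $J \subseteq [n]$ and $b \in [n] \setminus J$,
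\[
\ch Y_J + \ch X_{J \cup \{b\}} = \cs_J + \cs_{J \cup \{b\}} .
\]
\end{lemma}

\begin{proof}
All four terms are invariant under rotation, so we may take $b = n$. Put $K := J \cup \{n\}$. The spaces $A_K$, $B_J$ and $A_{K \setminus \{j\}}$ $(j \in J)$ do not involve $U_n$. By Lemma~\ref{lem:basis}, they are spanned by the vectors $v_w$ with $\Des(w) \subseteq J$, with $J \not\subseteq \Des(w)$, and with $\Des(w) \subseteq J \setminus \{j\}$, respectively. Consequently, the submodule $N := A_K \cap B_J$ satisfies
\[
N = \spn\{ v_w : \Des(w) \subsetneq J \} = \sum_{j \in J} A_{K \setminus \{j\}} ,
\]
and $\ch (A_K/N) = r_J$.

Consider the chain $N \subseteq A_J + N \subseteq A_K$. Since $A_J = A_{K \setminus \{n\}}$, the last description of $N$ gives
\[
A_K/(A_J + N) = X_K .
\]
Since $A_J \subseteq A_K$, the definition of $N$ gives
\[
(A_J + N)/N \cong A_J/(A_J \cap N) = A_J/(A_J \cap B_J) = Y_J .
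\]
Thus $\ch Y_J + \ch X_K = r_J$, and Lemma~\ref{lem:ribbon} finishes the proof.
\end{proof}

\subsection{Comparison with an interval}

\begin{lemma}\label{lem:zero}
{\rm (Vanishing)}
$Y_{[t]} = 0$ for $1 \le t \le n-1$.
\end{lemma}

\begin{proof}
The operator $\tau$ exchanging the factors in positions $1$ and $t+1$ can be written by going either way around the cycle:
\[
\tau = \sigma_1 \cdots \sigma_{t-1}\, \sigma_t\, \sigma_{t-1} \cdots \sigma_1
= \sigma_{t+1} \cdots \sigma_{n-1}\, \sigma_n\, \sigma_{n-1} \cdots \sigma_{t+1} .
\]
For $v \in W$ and $j \in [t]$ we have $v + \sigma_j v \in U_j$, so that $\sigma_j v \equiv -v$ modulo $B_{[t]}$. The first product has odd length, and hence $\tau v \equiv -v$. If $v \in A_{[t]}$, the second product shows that $\tau v = v$, and so $2v \in B_{[t]}$. Therefore $A_{[t]} \subseteq B_{[t]}$.
\end{proof}

In view of (F3), the next statement implies Theorem~\ref{thm:compare}.

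\begin{theorem}\label{thm:character}
If $J \subseteq [n]$ has size $t$, where $1 \le t \le n-1$, then
\[
\cs_J - \cs_{[t]} = \ch Y_J .
\]
\end{theorem}

\begin{proof}
Suppose that $J$ and $J'$ have size $t$ and that $K := J \cup J'$ has size $t+1$. Two applications of Lemma~\ref{lem:cut} give
\[
\cs_J - \ch Y_J = \ch X_K - \cs_K = \cs_{J'} - \ch Y_{J'} .
\]
Any set of size $t$ can be turned into $[t]$ by exchanging one element at a time. Hence $\cs_J - \ch Y_J = \cs_{[t]} - \ch Y_{[t]}$, and $Y_{[t]} = 0$ by Lemma~\ref{lem:zero}.
\end{proof}

\begin{example}
For $n = 6$ one has $\cs_{[3]} = s_{411} - s_{51} + s_6$, while
\[
\cs_{\{1,3,5\}} = h_2^3 - 3 h_2 h_4 + 3 h_6 = (s_{33} + 2 s_{321} + s_{222}) + (s_{411} - s_{51} + s_6).
\]
The first parenthesis is $\ch Y_{\{1,3,5\}}$.
\end{example}

\section{Positivity of the expansion of a skew Schur function}\label{sec:expansion}

Fix a skew shape $\lambda/\mu$ with $n$ cells, and let
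\[
c(J) := \langle s_{\lambda/\mu}, \cs_J \rangle \in \ZZ \qquad (\forall J \subseteq [n]).
\]
By Lemma~\ref{lem:expand}, these are the coefficients in Theorem~\ref{thm:main}.

\subsection{Proof of the positivity theorem}

The computation for intervals is a form of the count of hook multiplicities in \cite[\S 3]{ARR}. It is the only place where the hypothesis on the shape is used.

\begin{lemma}\label{lem:interval}
{\rm (Intervals)}
If $\lambda/\mu$ is not a connected ribbon, then $c([t]) \ge 0$ for $1 \le t \le n-1$, and $c([n]) = 0$.
\end{lemma}

\begin{proof}
For $0 \le k \le n-1$ the set $[k] \cup \{n\}$ is a rotation of $[k+1]$, so $r_{[k]} = \cs_{[k]} + \cs_{[k+1]}$ by Lemma~\ref{lem:ribbon}. Also $h_n = r_{[0]}$, and $e_k h_{n-k} = r_{[k-1]} + r_{[k]}$ for $1 \le k \le n-1$, since both sides enumerate the words with $w_1 > \cdots > w_k$ and $w_{k+1} \le \cdots \le w_n$. Pairing these identities with $s_{\lambda/\mu}$ yields
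\begin{equation}\label{eq:P}
P(q) := \sum_{k=0}^{n} \langle s_{\lambda/\mu}, e_k h_{n-k} \rangle\, q^k
\equiv (1+q)^2 \sum_{t=1}^{n} c([t])\, q^{t-1} \pmod{q^n}.
\end{equation}

By (F2), $P(q)$ enumerates, by size, the inner vertical strips $S = \nu/\mu$ whose complement in $\lambda/\mu$ is a horizontal strip. These are exactly the sets $S$ of cells of $\lambda/\mu$ that obey two rules, in which neighbors are taken within $\lambda/\mu$:
\begin{itemize}
\item a cell with a neighbor below it is in $S$;
\item a cell with a neighbor to its left is not in $S$.
\end{itemize}
If both rules apply to some cell, as they do when there is a $2 \times 2$ square, then $P(q) = 0$. Otherwise $P(q) = q^a (1+q)^m$, where the first rule applies to $a$ cells and neither rule applies to $m$ cells. In this case the shape has no $2 \times 2$ square, so by hypothesis it is disconnected. Neither rule applies to the leftmost cell in the bottom row of a component, and thus $m \ge 2$.

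In both cases $P(q) = (1+q)^2 G(q)$, where the polynomial $G$ has nonnegative coefficients and degree at most $n-2$. Since $1+q$ is invertible modulo $q^n$, it follows from~\eqref{eq:P} that $\sum_{t=1}^n c([t]) q^{t-1} = G(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The expansion exists and is unique by Lemma~\ref{lem:expand}, and $c([n]) = 0$ by Lemma~\ref{lem:interval}. If $|J| = t$ with $1 \le t \le n-1$, then Theorem~\ref{thm:character} gives
\[
c(J) = \langle s_{\lambda/\mu}, \ch Y_J \rangle + c([t]).
\]
Both terms are nonnegative integers, by (F3) and Lemma~\ref{lem:interval}.
\end{proof}

\subsection{Cyclic descents}

For $T \in \SYT(\lambda/\mu)$, the descent set $\Des(T)$ consists of those $i \in [n-1]$ for which $i+1$ is in a lower row than $i$. Following~\cite{ARR}, a \emph{cyclic extension} of $\Des$ consists of a set $\cDes(T) \subseteq [n]$ for each $T$, together with a permutation $p$ of $\SYT(\lambda/\mu)$, such that for all $T$
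\[
\cDes(T) \cap [n-1] = \Des(T), \qquad
\cDes(p(T)) = \cDes(T) + 1, \qquad
\cDes(T) \ne \varnothing, [n].
\]
We can now recover the existence theorem of~\cite{ARR} and the refined form of Theorem~\ref{thm:main} in \cite[Corollary 4.7]{AGRR}. The deduction is that of \cite[Lemma 2.2]{ARR}.

\begin{corollary}\label{cor:cDes}
If $\lambda/\mu$ is not a connected ribbon, then $\Des$ has a cyclic extension on $\SYT(\lambda/\mu)$. Every cyclic extension satisfies
\[
\#\{ T \in \SYT(\lambda/\mu) : \cDes(T) = J \} = c(J) \qquad (\forall J \subseteq [n]).
\]
\end{corollary}

\begin{proof}
The classical formula $\langle s_{\lambda/\mu}, r_J \rangle = \#\{T : \Des(T) = J\}$ \cite[Theorem 7]{Gessel} and Lemma~\ref{lem:ribbon} give
\begin{equation}\label{eq:rec}
c(\varnothing) = 0, \qquad c(J+1) = c(J), \qquad
c(J) + c(J \cup \{n\}) = \#\{T : \Des(T) = J\},
\end{equation}
the last for $J \subseteq [n-1]$. By Theorem~\ref{thm:main} we may therefore assign the cyclic descent set $J$ to any $c(J)$ of the tableaux with descent set $J$, and assign $J \cup \{n\}$ to the others. The sets $\varnothing$ and $[n]$ are never assigned. Let $p$ map each fiber $\cDes^{-1}(J)$ onto $\cDes^{-1}(J+1)$ by an arbitrary bijection.

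Conversely, the fiber sizes of any cyclic extension also satisfy~\eqref{eq:rec}. These relations have only one solution: rotate a nonempty set so that it contains $n$, and use induction on its size.
\end{proof}

\begin{remark}
For a connected ribbon, the computation in Lemma~\ref{lem:interval} gives $P(q) = q^a(1+q)$, whence $c([n]) = (-1)^{n-1-a} \ne 0$. By the uniqueness just proved, such a shape has no cyclic extension, as was shown in~\cite{ARR}.
\end{remark}

\section{Final remarks and an open problem}\label{sec:final}

The basis in Lemma~\ref{lem:basis} is of a familiar kind. It expresses the distributivity of the lattice generated by $U_1,\ldots,U_{n-1}$, which is Backelin's criterion for the exterior algebra to be Koszul; see~\cite{PP}, and compare Solomon's decomposition of the group algebra of a Coxeter group~\cite{Solomon}. The quotient $A_K/N$ in Lemma~\ref{lem:cut} is an ordinary ribbon Schur module~\cite{ABW}, and VandeBogert~\cite{VandeBogert} develops such modules, and their exact sequences, from distributivity. Our argument was suggested by the treatment in \cite[Chapter 1]{PP} of families of subspaces whose proper subfamilies are all distributive. The cyclic family $U_1,\ldots,U_n$ has this property.

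\medskip

For $\varnothing \ne J \ne [n]$, the module $Y_J$ is the image of a tensor product of symmetric powers in a tensor product of exterior powers. It is thus the generalized Schur module of a ribbon wrapped around a cylinder. Postnikov~\cite{Postnikov} conjectured, and Pawlowski~\cite{Pawlowski} proved, that the Schur modules of toric shapes have the toric Schur polynomials as their characters. Theorem~\ref{thm:character} is close to the ribbon case of that result. The contribution of this paper is the direct proof, by comparing $X_J$ with $Y_J$ across different cuts.

\medskip

The product formula \cite[Theorem 1.1]{AGRR} is independent of the positivity theorem, and a short proof of it is already available~\cite{LSZ}. Indeed, let $u$ be a word with distinct letters and cyclic descent set $J$. Sorting the pairs in Definition~\ref{def:F} by $k$ shows that $F^{\cyc}_{n,J}$ is the sum of the ordinary fundamental functions $F_{n,\Des(u')}$ over the rotations $u'$ of $u$. Each representative of a cyclic shuffle of $u$ and $v$ is a shuffle of exactly one rotation of $u$ with exactly one rotation of $v$. So the cyclic formula is the ordinary shuffle formula, summed over pairs of rotations.

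\medskip

Unlike Huang's construction, Corollary~\ref{cor:cDes} does not single out a particular cyclic descent map. It would be interesting to connect the two approaches.

\begin{problem}
For a partition $\nu \vdash n$ that is not a hook, find a natural basis for the highest weight vectors of weight $\nu$ in $Y_J$, indexed by the SYT of shape $\nu$ whose cyclic descent set, in the sense of~\cite{Huang}, is $J$.
\end{problem}

\end{document}
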